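\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\J}{{\bf J}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\A}{{\bf A}}
\newcommand{\B}{{\bf B}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Chaplygin ball over a fixed sphere:\\ the motion in absolute space
\footnote{AMS Subject Classification 37J60, 37J35, 70E18, 37A25}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the integrable case of a dynamically non-symmetric ball rolling over a fixed sphere. Borisov, Fedorov and Mamaev solved its reduced equations in theta-functions of a new time on the zero level of the linear integral. They left the physical time and the longitude of the contact point as two quadratures.

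We describe the complete motion, including these quadratures, on every level of the linear integral and for every triaxial ball. Regular motions take place on three-dimensional tori. On almost every torus the flow is quasi-periodic in the physical time. On a dense set of tori no change of time makes it linear, and on a residual set it is weakly mixing. The proof uses the monodromy of the two quadratures along complex trajectories on Abelian surfaces.
\end{abstract}

\section{Introduction}
Chaplygin \cite{Ch} integrated the rolling of a balanced, dynamically non-symmetric ball on a plane. In that problem the vertical and the angular momentum are both fixed in space. Hence the reduced motion in general determines the attitude of the ball, which is quasi-periodic after a change of time. The complex geometry of the problem was described by Duistermaat \cite{Du}, and the drift of the contact point was studied in \cite{BKM}.

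Borisov and Fedorov \cite{BF} found that rolling over a sphere is also integrable for one ratio of the radii, owing to an extra linear integral $F_2$. For $F_2=0$, Borisov, Fedorov and Mamaev \cite{BFM} separated the variables and solved the reduced equations in theta-functions of a new time $\tau$. Poisson structures for this system were given by Tsiganov \cite{Ts}. For arbitrary $F_2$, Borisov and Mamaev \cite{BM} showed that the foliation into invariant two-tori is equivalent to that of the Clebsch system.

On the sphere the normal at the contact point moves in space, so the reduced motion does not determine the position of the ball. In \cite[Section 4]{BFM} the missing angle is left as the integral of a quasi-periodic function, and it is suggested that no second space-fixed vector exists. Such an integral may or may not grow linearly up to a quasi-periodic term. In Hamiltonian systems with compact symmetry, reconstruction preserves quasi-periodicity under natural hypotheses, while in general small divisors can destroy it \cite{Zu}. Sufficient conditions for non-Hamiltonian systems are given in \cite{FGG}. To our knowledge it was not known which alternative occurs here, even for $F_2=0$.

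Analytic time changes and circle extensions of linear flows are known to be capable of irregular behaviour at Liouville frequencies \cite{Fu,Sh,Fa}. Resonant tori as an obstruction to Hamiltonization are discussed in \cite{BBM}. For a given mechanical system, the difficulty is to prove that the obstruction is present at a dense set of resonances.

\paragraph{Contents of the paper.}
Our main result, Theorem \ref{main}, describes the complete motion for all values of $F_2$, with no small parameter. The motion is quasi-periodic on almost all invariant tori and weakly mixing on a residual set of them. In particular, the second fixed vector does not exist, and the solution of \cite{BFM} cannot be completed by a formula like Jacobi's for the Euler top.

Section 2 sets up the equations. Section 3 shows that the form of the solution in \cite{BFM} persists for all $F_2$. This step is auxiliary, and we do not compute period matrices or separating variables for $F_2\ne0$. It follows the approach of \cite{Du} to the planar problem and is closely related to \cite{BM}. Section 4 treats the real tori and their rotation numbers.

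Section 5 contains the main step: on a dense set of resonant tori, the periods and the precession angles of the closed trajectories satisfy no linear relation. Section 6 deduces the theorem by a standard category argument. A local computation is given in the Appendix.

\section{Equations of motion and first integrals}
The body has a spherical cavity, centered at its center of mass, whose radius is twice that of the fixed sphere. Let ${\bf I}={\rm diag}(I_1,I_2,I_3)$ be its inertia tensor and $d$ its mass times the squared radius of the cavity. Throughout,
$$
d>0,\qquad 0<I_1<I_2<I_3\le I_1+I_2 .
$$
With $\bf E$ the identity matrix, put
\begin{gather*}
\J={\bf I}+d{\bf E},\qquad \Q=\J^{-1},\qquad \Delta=\det\J,\\
\A=(\Tr\J){\bf E}-2\J,\qquad \B=\Delta\Q+d\J-d(\Tr\J){\bf E}.
\end{gather*}
Let $\omega$ be the angular velocity, $n$ the unit normal at the contact point, and $M=\J\omega-d\ip{\omega}{n}n$. In the body frame \cite{BF,BFM},
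\begin{equation}\label{eq}
\dot M=M\times\omega,\qquad \dot n=\omega\times n ,
\end{equation}
with the integrals
$$
H=\ip M\omega=h,\qquad F_1=\ip MM=f,\qquad F_2=\ip{\A M}{n}=\ell .
$$

The scalar product is extended bilinearly to $\C^3$, and $[\cdot,\cdot,\cdot]$ denotes the triple product. The matrix $\A$ is positive, and $\A^2-4\Delta\Q$ is scalar. Since
$$
A_iJ_i-A_jJ_j=(J_j-J_i)A_k,\qquad B_i-B_j=(J_j-J_i)I_k,
$$
each of $\J,\A^2,\A\J,\B$ has simple eigenvalues. We shall often use the following fact.

\medskip\noindent
$(*)$ {\it A non-zero isotropic vector $a$ is not an eigenvector of these matrices, and $\ip a{\J a}$, $\ip a{\Q a}$ do not both vanish.}

\paragraph{The new time.}
Put
$$
\rho=\sqrt{1-d\ip n{\Q n}}>0,\qquad s=d\ip M{\Q n}/\rho,\qquad \dd t=\Delta\rho\,\dd\tau .
$$
Then $\rho\omega=\Q(\rho M+sn)$ and $H=\ip M{\Q M}+s^2/d$. With a prime for $\dd/\dd\tau$, we get the polynomial system
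\begin{equation}\label{tau}
\begin{gathered}
M'=M\times\Omega,\qquad n'=\Omega\times n,\qquad \Omega=\Delta\Q(\rho M+sn),\\
\rho'=d\,[M,n,\J n],\qquad s'=d\,[M,n,\J M].
\end{gathered}
\end{equation}
We denote this vector field by $v$.

\paragraph{The attitude of the ball.}
The vector $M$ is fixed in space. Complete $M/\sqrt f$ to a positive orthonormal space frame $e_1,e_2,M/\sqrt f$, and put $e=e_1+ie_2$. Then
\begin{equation}\label{e}
e'=e\times\Omega,\qquad M\times e=-i\sqrt f\,e .
\end{equation}
The contact point on the fixed sphere, rescaled to unit radius, has height $\ip Mn/\sqrt f$ and complex horizontal coordinate $\ip en$.

Along a closed trajectory of \eqref{eq} with period $T$, the vector $e$ is multiplied by a factor $\exp(i\Psi)$. We call $\Psi$ the {\it precession angle}.

For a constant isotropic vector $q$, \eqref{e} gives
\begin{equation}\label{log}
\begin{aligned}
\ip eq'\ip Mq-\ip Mq'\ip eq&=\ip{\Omega}{q\times(q\times(e\times M))}\\
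&=i\sqrt f\,\ip\Omega q\ip eq .
\end{aligned}
\end{equation}
Here $\ip eq\ne0$ whenever $\ip Mq\neq0$, since orthogonal isotropic vectors in $\C^3$ are parallel.

\section{Complex invariant manifolds for arbitrary $F_2$}
For any vectors $x,y$ and $r=x\times y$ one has
\begin{gather}
\ip r{\J r}=(\Tr\J)\,x^2y^2-\ip x{\J x}y^2-\ip y{\J y}x^2-\ip xy\ip{\A x}y, \label{id1}\\
\ip xy\J r-\ip x{\J r}y-\ip y{\J r}x=\ip{\A x}y\,r+y^2\,x\times\J x-x^2\,y\times\J y, \label{id2}
\end{gather}
where $x^2=\ip xx$. The first identity is checked by expansion. The second follows by taking scalar products with $x,y,r$.

Now let $x=M/\rho$, $y=n/\rho$ and $N=y^2=\rho^{-2}$. Then
\begin{equation}\label{Om}
\Omega=\Delta\Q x-\frac dN\,y\times\J r,\qquad N'=-2d\,[x,y,\J y].
\end{equation}
Insert this into $x'=x\times\Omega+xN'/(2N)$ and $y'=\Omega\times y+yN'/(2N)$. By \eqref{id2} and the relations $x^2=fN$, $\ip{\A x}y=\ell N$, the denominators cancel:
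\begin{equation}\label{quad}
x'=x\times\B x+d\ell\,x\times y-df\,y\times\J y,\qquad y'=\J(x\times{\bf I}y).
\end{equation}

Regard $(M:n:\rho:s)$ as homogeneous coordinates and write $\Sigma=\ip nn$. Let $K\subset\mathbb P^5$ be given by
\begin{equation}\label{K}
\begin{gathered}
\ip MM=f\Sigma,\qquad \ip{\A M}n=\ell\Sigma,\\
\ip M{\B M}+d\ell\ip Mn+df\ip n{\J n}=\Delta h\,(\Sigma-d\ip n{\Q n}).
\end{gathered}
\end{equation}
Let $S=S_{h,f,\ell}\subset\mathbb P^7$ be given by \eqref{K} and
\begin{equation}\label{S}
\rho^2=\Sigma-d\ip n{\Q n},\quad \rho s=d\ip M{\Q n},\quad s^2=d\,(h\Sigma-\ip M{\Q M}).
\end{equation}
By \eqref{id1}, the compatibility condition $\rho^2s^2=(\rho s)^2$ follows from \eqref{K}. For $\Sigma\ne0$ it is equivalent to the third equation in \eqref{K}, given the first two. Thus $S\to K$ is a double covering, unramified outside $\rho=s=0$. The real points of $S$, normalized by $\Sigma=1$ and $\rho>0$, form the real level set of the integrals. We put
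$$
C=S\cap\{\Sigma=0\}.
$$

\begin{proposition}\label{abel}
There is a Zariski open set $U\subset\{(h,f,\ell)\in\C^3: hf\ne0\}$, meeting every plane $\ell={\rm const}$, over which $S$ is a smooth family of Abelian surfaces. On each of them $v$ is a non-zero constant vector field.
\end{proposition}

\noindent{\it Proof.} Let $hf\neq0$. We first show that $C\cap\{\rho=0\}$ is finite and that $s\ne0$ on it. If $n=0$, then $\ip MM=\ip M{\B M}=0$. This leaves four directions for $M$, and $s^2=-d\ip M{\Q M}\ne0$ by $(*)$. If $n\ne0$, then $\ip nn=\ip n{\Q n}=0$. This leaves four directions for $n$, with $j=\ip n{\J n}\ne0$. The vectors $\A n$ and $M$ are isotropic and orthogonal, so $M=\lambda\A n$. The third equation in \eqref{K} is a polynomial in $\lambda$ with constant term $dfj\ne0$. Finally, $s^2=-4d\lambda^2j\ne0$.

Next fix $\ell$. We claim that the total space of the family over the $(h,f)$-plane is smooth of dimension 4. Where $\Sigma\ne0$, normalize $\Sigma=1$ and solve for $h,f$. The remaining equations are
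$$
\ip nn=1,\quad \rho^2=1-d\ip n{\Q n},\quad \rho s=d\ip M{\Q n},\quad \ip M{\A n}=\ell .
$$
Their differentials are clearly independent if $\rho\ne0$. If $\rho=0$, then $n$ is not a principal axis, so the pairs $n,\Q n$ and $\Q n,\A n$ are independent, and the same holds. The locus $\rho=s=0$ has dimension 2.

Where $\Sigma=0$ it suffices to examine \eqref{K}. For $n=0$ the three differentials are independent because $M,\B M$ are. For $n\ne0$, only the third has a non-zero $(h,f)$-component, by $(*)$. A dependence between the first two would give $M=\lambda\A n$ and $\lambda^2\A^2n=(2\lambda\ell-f)n$, contrary to $(*)$ and $f\ne0$. This proves the claim.

Let $U$ consist of the values for which $S$ is a smooth surface with finitely many points $\rho=s=0$. It is Zariski open, and it meets each plane $\ell={\rm const}$ by generic smoothness.

For these values $K$ is a complete intersection of three quadrics with isolated singularities. Its residue 2-form lifts to $S$ and extends over a finite set to a nowhere vanishing holomorphic form $\varpi$. The field $v$ is holomorphic for $\Sigma\ne0$ by \eqref{tau} and for $\rho\ne0$ by \eqref{quad}. By Hartogs' theorem it is holomorphic everywhere.

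A connected projective surface with trivial canonical bundle is K3 or Abelian, and a K3 surface has no non-zero vector field \cite{BPV}. So the components of $S$ are Abelian. If there were two, each would be isomorphic to the normal irreducible surface $K$. This is impossible, since $H^1(K,\mathcal O)=0$. \qed

\medskip
The homogeneous coordinates lift to theta-functions on the universal covering $\C^2$ of $S$. So on generic level sets, for every $\ell$, the solution has the form found in \cite{BFM} for $\ell=0$:
$$
M=\frac{\Theta_M(Z)}{\sqrt{\Sigma(Z)}},\quad n=\frac{\Theta_n(Z)}{\sqrt{\Sigma(Z)}},\quad \Sigma=\ip{\Theta_n}{\Theta_n},\quad Z=Z_0+\tau v .
$$
We call the complex trajectories of $v$ {\it leaves}. They are the leaves of the holomorphic 1-form $\eta=\iota_v\varpi$. In the chart $\rho=1$ we normalize $\varpi$ as the quotient of $\dd^3x\wedge\dd^3y$ by the differentials of \eqref{K} and of $N-d\ip y{\Q y}$.

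\paragraph{Symmetries.}
The rotations through $\pi$ about the principal axes preserve $S$, $v$ and $\varpi$. The map
$$
\varsigma:(M,n,\rho,s)\mapsto(M,-n,\rho,-s)
$$
sends $S_{h,f,\ell}$ to $S_{h,f,-\ell}$ and also preserves $v,\varpi$. The map
$$
\jmath:(M,n,\rho,s)\mapsto(-M,-n,\rho,s)
$$
preserves $S,\varpi$ and reverses $v,\eta$.

Let $G$ be the group generated by the three rotations, together with $\varsigma$ if $\ell=0$. The linear part of an element of $G$ has finite order and both eigenvalues equal to 1. Hence $G$ acts by translations, and $\bar S=S/G$ is an Abelian surface.

\paragraph{Tangency of the leaves with $C$.}
Choose $p\in\C^3$ and $\lambda$ with
\begin{equation}\label{p}
\ip pp=\ip p{\J p}=0,\qquad d\ip p{\Q p}=-1,\qquad \lambda^2=-dh .
\end{equation}
This determines the components of $p$ up to sign. We call the four points $(x,y)=(\pm\lambda p,\pm p)$ and their images under $G$ the {\it flexes}. For $P\in C$, let $m(P)$ be the order of the zero of $\Sigma$ along the leaf through $P$.

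\begin{lemma}\label{tang}
One has $m(P)=1$ for all but finitely many $P$, and $m(P)\le2$ unless $P$ is a flex. In particular, $C$ contains no leaf.
\end{lemma}

\noindent{\it Proof.} Take local holomorphic homogeneous coordinates and put $b=\rho M+sn$. Then \eqref{tau} reads
\begin{equation}\label{hom}
\Sigma M'-\tfrac12\Sigma'M=\Delta\,M\times\Q b,\qquad \Sigma n'-\tfrac12\Sigma'n=\Delta\,\Q b\times n .
\end{equation}
Let $m\ge2$. If $b\ne0$ at $P$, then $M$, $n$, and hence $b$, are multiples of $\Q b$. This contradicts $(*)$, so $b=0$.

Suppose $\rho\ne0$. Then $x=\mu y$ for some $\mu$, $d\ip y{\Q y}=-1$, and $\mu\ip y{\J y}=0$ by \eqref{K}. If $\mu\ne0$, the last equation in \eqref{K} gives $\mu^2=-dh$, so $P$ is a flex. If $\mu=0$, it gives $df\ip y{\J y}=\Delta h$, which leaves finitely many points. At them \eqref{quad} yields $fN''=2\ip{x'}{x'}=-2\Delta^2h^2\ne0$, so $m=2$.

Suppose $\rho=0$. There are finitely many such points, and $s\ne0$ forces $n=0$, $M\neq0$. Along the leaf write $n=\tau^kn_k+\dots$ with $n_k\ne0$, $k\ge1$. By \eqref{S}, $\rho=\tau^k\rho_k+\dots$, where $\rho_k$ may vanish. Also $m\ge2k$.

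If $m\ge3$, then $m-1>k$, and \eqref{hom} gives $M\times\Q b_k=\Q b_k\times n_k=0$ for $b_k=\rho_kM+sn_k$. As before $b_k=0$, so $n_k$ is parallel to $M$. Now \eqref{K} gives $\ip M{\A M}=\ip M{\B M}=0$ at $P$, contrary to $(*)$. \qed

\section{Qualitative study of the real tori}
Fix a real $\ell$. The regular tori of \eqref{eq} on the level $F_2=\ell$ form a surface $\mathcal B_\ell$ with local coordinates $h,f$. We discard those with $(h,f,\ell)\notin U$, which form a closed nowhere dense null set.

Complex conjugation is an affine involution of $S$. Hence each torus $\T\in\mathcal B_\ell$ is a coset of a real subtorus, and $v$ is linear on it.

\begin{proposition}\label{three}
The states of the ball that lie over $\T$ and have a given momentum in space form a three-torus $\T^3$. It has analytic angles $\varphi_1,\varphi_2,\psi$, locally analytic in $h,f$, in which
\begin{equation}\label{skew}
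\varphi'=v,\qquad \psi'=g(\varphi),\qquad t'=\Delta\rho(\varphi).
\end{equation}
\end{proposition}

\noindent{\it Proof.} These states form the pull-back of the circle bundle $SO(3)\to S^2$ under $M/\sqrt f:\T\to S^2$. Let $k$ be the degree of this map. The manifold $\{F_1=f,\ F_2=\ell\}\subset\R^6$ is diffeomorphic to $TS^2$ by $(M,n)\mapsto(M,\A n-\ell M/f)$. In it $\T$ has self-intersection $2k^2$.

On the other hand, $\T$ is a component of a regular level of $(\ip nn,H)$, so its normal bundle is trivial. Hence $k=0$ and the circle bundle is trivial. Choose an analytic section $e_0$ and put $e=\exp(i\psi)e_0$. \qed

\paragraph{The contact point.}
As the state runs over $\T^3$, the contact point sweeps out a zone of the fixed sphere, bounded by the extreme values of $\ip Mn/\sqrt f$ on $\T$. The equality $M=\pm\sqrt f\,n$ implies $\ell=\pm\sqrt f\ip n{\A n}$. So the zone always misses at least one pole, and it misses both if $|\ell|<A_3\sqrt f$.

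\paragraph{Rotation numbers.}
From now on we work on $\bar S$ and keep the names $\T$ and $C$ for their images. The quotient of $\bar S$ by the real subtorus parallel to $\T$ is a real two-torus. The field $iv$ induces a linear flow on it, which we call the {\it imaginary flow}.

We use the following results of \cite[Section 3 and Proposition 4.1]{BFM} for $\ell=0$. Let $z_1,z_2$ be the spheroconical coordinates, with parameters $a_i=1/(A_iJ_i)$, of the unit vector with components $y_i\sqrt{I_i/J_i}$. Then
$$
z_1'={\rm const}\cdot z_2\sqrt{R(z_1)}/(z_1-z_2),
$$
and symmetrically for $z_2$, where
\begin{gather*}
R=-(z-a_1)(z-a_2)(z-a_3)(fR_2+hR_1),\\
R_2=d\det\A\,z^2-\Tr(\A\J)z+2,\quad R_1=(4\Delta-d\Tr(\A\J))z-\Tr\J+2d .
\end{gather*}
For $f/h=J_i$ the factor $fR_2+hR_1$ has $a_i$ as a simple root.

\begin{proposition}\label{rot}
Neither the rotation number of $v$ on $\T$ nor that of the imaginary flow is constant on a non-empty open subset of $\mathcal B_\ell$.
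\end{proposition}

\noindent{\it Proof.} Identify the universal covering of $S$ with $H_1(S,\R)$. If one of the numbers were constant, then $\R v$ or $\R\,iv$ would be spanned by a locally constant class $\gamma\ne0$ in $H_1(S,\R)$. Its period $\oint_\gamma\eta$ would vanish identically in $h,f$.

If $\ell\ne0$, the rescaling $(h,f,\ell)\mapsto(c^2h,c^2f,c\ell)$ extends this identity to an open subset of $U$. Analytic continuation then carries it to $\ell=0$. So we may assume $\ell=0$. The real classes with identically zero period form a monodromy invariant subspace, which is proper because $\eta\ne0$. It remains to show that the monodromy is irreducible.

The points $(z_j,\sqrt{R(z_j)})$ define a dominant rational map from $S$ to the Jacobian of the curve $\Gamma=\{\mu^2=R(z)\}$. Up to translation it is an isogeny, so we may work in $H_1(\Gamma,\R)$.

The resultant of $R_2$ and $R_1$ is $-4\det\A\det{\bf I}\ne0$. Thus the roots $c_1,c_2$ of $fR_2+hR_1$ are the preimages of $f/h$ under a map of degree two. As $f/h$ varies they can be interchanged, they can collide, and one of them can collide with any $a_i$. This gives vanishing cycles for the four pairs $\{c_2,c_1\}$ and $\{c_2,a_i\}$.

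Any two of these pairs have one common point, so the cycles have odd intersection numbers. Their intersection matrix is therefore invertible modulo 2, and they form a basis. By the Picard--Lefschetz formula, a non-zero invariant subspace contains one of them, and then all four. \qed

\section{Periodic motions on resonant tori}
\paragraph{Complex periods.}
The solutions of \eqref{K}, \eqref{S} with $\Sigma=1$, taken modulo $G$, form a double covering of $\bar S\setminus C$. It has a section $\rho>0$ over $\T$. Let the rotations in $G$ act on $e$ as they act on $M$, and let $\varsigma$ fix $e$.

For a closed path in this covering that lies over a leaf, define $T=\oint\Delta\rho\,\dd\tau$. Define $\exp(i\Psi)$ as the holonomy of \eqref{e} along the path. Suppose the path lies over a small region where $\ip Mq\ne0$ for an isotropic $q$. Then \eqref{log} gives, in homogeneous coordinates,
\begin{equation}\label{per}
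T=\Delta\oint\frac{\rho\,\dd\tau}{\sqrt\Sigma},\qquad
\Psi=\Delta\sqrt f\oint\frac{\ip{\Q(\rho M+sn)}q}{\ip Mq}\,\frac{\dd\tau}{\sqrt\Sigma}.
\end{equation}

At a point with $m=1$ we have $M\ne0$, since $\ip MM=f\Sigma$. With a suitable $q$, both integrands are holomorphic in the local parameter $\sqrt\Sigma$ there. So for a leaf transversal to $C$, both $T$ and $\Psi\bmod2\pi$ are additive functions on the first homology group of its {\it branched} double covering. A {\it local cycle} at $P\in C$ is a cycle of this covering that lies over a small disc near $P$.

The following lemma is proved in the Appendix. Near each flex, $\eps$ denotes the primitive of $\eta$ that vanishes there.

\begin{lemma}\label{flex}
Near a flex, $C$ has the equation $\eps+z^3=0$ in suitable coordinates $(z,\eps)$. Let $\delta_j$ be local cycles at distinct flexes of $\bar S$, not all homologous to zero locally, and let $(\alpha,\beta)\ne(0,0)$. Then
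$$
\sum_j(\alpha T+\beta\Psi)(\delta_j)=\eps^{-1/6}X(\eps)+\eps^{1/6}Y(\eps)
$$
with $X,Y$ holomorphic at $0$. Outside a closed nowhere dense subset of $\mathcal B_\ell$, independent of $\delta_j,\alpha,\beta$, this sum does not vanish identically.
\end{lemma}

Choose a small disc around the image of $\T$ in the torus of the imaginary flow, such that its preimage $\mathcal N\subset\bar S$ misses $C$. We call $\T$ {\it admissible} if it is not exceptional in Lemma \ref{flex} and, for some such disc and some $\theta>0$:
\begin{itemize}
\item every orbit segment of the imaginary flow of duration $\theta$ meets the disc;
\item the imaginary flow has no period in $(0,\theta+1]$.
\end{itemize}
These two conditions are open, and they hold when the imaginary flow is irrational. By Proposition \ref{rot} the admissible tori form an open dense subset of $\mathcal B_\ell$. By the same proposition, the admissible resonant tori whose order of resonance exceeds any given bound are dense.

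\begin{theorem}\label{res}
Let $\T$ be admissible and resonant. If $\alpha T+\beta\Psi$ is constant on the family of closed trajectories of $\T$, then $\alpha=\beta=0$.
\end{theorem}

\noindent{\it Proof.} Use linear coordinates $\tau,\eps$ on $\C^2$ with $v=\partial_\tau$ and $\eta=\dd\eps$. Each leaf $\mathcal L_\eps$ is a copy of $\C/\Pi$, where $\Pi$ is the group of complex periods of $v$ on $\bar S$. Since $\T$ is resonant, $\Pi\cap\R=\tau_0\Z$ with $\tau_0>0$. By admissibility, the non-real elements of $\Pi$ have $|{\rm Im}\,\tau|>\theta+1$. Call $\eps$ {\it critical} if $\mathcal L_\eps$ is not transversal to $C$. By Lemma \ref{tang} there are countably many critical values.

\medskip
{\it 1. Transport of cycles.} We use compactness of $\bar S$ and the Weierstrass preparation theorem. They show that the number of points of $C$ in a unit disc of a leaf is uniformly bounded, and that these points depend on $\eps$ uniformly continuously. So for any $\eps_0$, a sufficiently thin metric neighborhood of $C\cap\mathcal L_{\eps_0}$ in $\C/\Pi$ has components of uniformly small diameter. It contains $C\cap\mathcal L_\eps$ for all $\eps$ close to $\eps_0$.

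Along a path of non-critical values near $\eps_0$, the motion of the branch points extends to an isotopy supported in these components. Hence cycles can be transported along any such path. Their periods are continued analytically and their intersection numbers are preserved. If the path tends to a critical endpoint, a transported cycle stays over a compact part of $\C/\Pi$.

\medskip
{\it 2. A real cycle meets a local cycle at a flex.} Since $C$ contains no leaf,
$$
\mathcal E=\{(P,\tau)\in C\times(\C/\tau_0\Z):\ P+\tau v\in C\}
$$
is an analytic curve. A leaf passing near a flex $P_1$ meets $C$ at three nearby points. The pairs of distinct such points give branches of $\mathcal E$ through $(P_1,0)$ on which $\tau$ is not constant. Let $\mathcal E_0$ be the irreducible component containing one of these branches.

The holomorphic function $\exp(2\pi i\tau/\tau_0)$ is not constant on $\mathcal E_0$, so $\mathcal E_0$ is not compact. As $C$ is compact, ${\rm Im}\,\tau$ is unbounded on $\mathcal E_0$. Hence there is a path in $\mathcal E_0$, leaving $(P_1,0)$ along the chosen branch, at the end of which
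$$
\theta<|{\rm Im}\,\tau|<\theta+1 .
$$
We choose the path so that $\eps$ is non-critical after the starting point.

Near the start, join the two points by a short segment. Its preimage in the double covering is a local cycle $\delta$. After transport, $\delta$ lies over an arc whose lift to $\C/\tau_0\Z$ has ends differing by $\tau$.

By admissibility, the final leaf contains a point of $\mathcal N$ at a height ${\rm Im}\,\tau$ strictly between these ends. The horizontal circle through this point lies in $\mathcal N$ and lifts to a cycle $\gamma$. Exactly one preimage of the circle in $\C/\tau_0\Z$ separates the ends of the arc. Therefore the intersection number $\gamma\circ\delta$ is odd.

The cycle $\gamma$ is obtained from a real closed trajectory by a deformation inside $\mathcal N$. By analytic continuation, $(\alpha T+\beta\Psi)(\gamma)$ is independent of $\eps$.

\medskip
{\it 3. Monodromy.} Transport $\gamma$ back along the path, and let $\eps=0$ on the leaf of $P_1$. By Step 1, the compact region that contains $\gamma$ has only finitely many points of tangency on this leaf. A small circuit around $\eps=0$ changes $\gamma$ into $\gamma+\sum\delta_j$, where the $\delta_j$ are local cycles at these points.

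At $P_1$ the double covering is the Milnor fibre $F$ of $\eps=\mu^2-z^3$. The class of $\gamma$ in $H_1(F,\partial F)$ is non-zero because $\gamma\circ\delta\ne0$. The variation operator $H_1(F,\partial F)\to H_1(F)$ of an isolated hypersurface singularity is an isomorphism \cite[\S2]{AGV}. Hence $\delta_1\ne0$.

The sum $\sum(\alpha T+\beta\Psi)(\delta_j)$ is constant. At a point with $m=2$ the local covering is an annulus. Its homology is generated by a lift of the boundary of a fixed disc, so the corresponding term is holomorphic at $\eps=0$. By Lemma \ref{tang} all other terms come from flexes, and their sum is $\eps^{-1/6}X+\eps^{1/6}Y$. This expression must be single-valued, so $X=Y=0$. Lemma \ref{flex} now gives $\alpha=\beta=0$. \qed

\section{The motion in absolute space}
In the physical time, the flow \eqref{skew} on $\T^3$ preserves the probability measure proportional to $\rho\,\dd\varphi\,\dd\psi$. It is {\it weakly mixing} if it has no non-constant measurable eigenfunction.

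\begin{theorem}\label{main}
Let $d>0$ and $0<I_1<I_2<I_3\le I_1+I_2$. For every real value $\ell$ of the linear integral, the complete motion of the ball has the following properties.
\begin{enumerate}
\item[\rm(a)] For almost every torus in $\mathcal B_\ell$, the flow on $\T^3$ in the physical time is analytically conjugate to a linear flow.
\item[\rm(b)] For a dense set of tori, $\T^3$ contains both closed and non-closed trajectories. No homeomorphism and change of time makes such a flow linear.
\item[\rm(c)] For a residual set of tori, the flow on $\T^3$ in the physical time is weakly mixing, minimal and uniquely ergodic. In the time $\tau$, all its eigenfunctions are independent of $\psi$.
\end{enumerate}
\end{theorem}

\noindent{\it Proof.} (a) The rotation number is analytic and not locally constant, so it is Diophantine almost everywhere. We then argue as Kolmogorov \cite{Ko}. With bars denoting means over $\varphi$, the equations
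$$
\partial_vu_1=\rho/\bar\rho-1,\qquad \partial_vu_2=g-\bar g\rho/\bar\rho
$$
have analytic solutions. The change of variables $(\varphi,\psi)\mapsto(\varphi+u_1v,\psi-u_2)$ has Jacobian $\rho/\bar\rho>0$ and is homotopic to the identity, so it is a diffeomorphism. The new angles move with the constant velocity $(v,\bar g)/(\Delta\bar\rho)$.

(b) On an admissible resonant torus, $\Psi$ is not constant by Theorem \ref{res}. So $\Psi/2\pi$ takes both rational and irrational values.

(c) We work over a small closed disc in $\mathcal B_\ell$. Let $\Phi^t$ be the flow, and let $F$ be a character of $\T^3$ minus its mean for the invariant measure. Put
$$
W_r(F)=\frac1r\int_0^r\bigl|(F\circ\Phi^t,F)_{L^2}\bigr|^2\dd t .
$$
This is continuous in $h,f$. By Wiener's theorem, as $r\to\infty$ it tends to the sum of the squared masses of the atoms of the spectral measure of $F$.

Consider an admissible resonant torus. Over each closed trajectory lies a two-torus with a linear flow of frequencies $2\pi/T$ and $\Psi/T$. An eigenfunction of frequency $\alpha$ can have a non-zero harmonic $(j,k)$ only over the trajectories with
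$$
2\pi j+k\Psi=\alpha T .
$$
By Theorem \ref{res} and analyticity, these are finite in number unless $j=k=\alpha=0$. So the spectral measure of $F$ has at most one atom. Its mass is $\|\tilde F\|^2$, where $\tilde F$ is the average of $F$ over these two-tori.

The function $\tilde F$ is a quotient whose denominator is at least $\min\rho$. Its numerator is the sum of those Fourier harmonics of $\rho F$ that are constant on the two-tori. The zero harmonic is absent, so $\tilde F\to0$ uniformly as the order of the resonance grows.

It follows that for each $F$ and each integer $k\ge1$, the open set
$$
\{(h,f):\ W_r(F)<1/k\ \text{ for some } r>k\}
$$
is dense. On the intersection of these countably many sets, every $F$ has continuous spectral measure. This is weak mixing.

For the time $\tau$, repeat the argument with $\rho$ and $T$ replaced by constants, using only the characters that depend on $\psi$. Their spectral measures have no atoms on the admissible resonant tori, and hence none on a residual set.

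Finally, the return map to a section transversal to $v$ is a circle extension of a rotation. If it is ergodic for Lebesgue measure, it is uniquely ergodic by Furstenberg's theorem \cite{Fu}. Since the measure has full support, the flow is minimal. \qed

\paragraph{The trajectory of the contact point.}
On the tori in (c), every trajectory of the contact point is dense in the zone of Section 4. None of them is almost periodic in $t$ or in $\tau$. Otherwise, by minimality, $\ip en$ would lie in the closed span of the eigenfunctions and would be independent of $\psi$. It would then vanish, so $M$ would be parallel to $n$ on all of $\T$. This is impossible, because $\ip n{\A n}={\rm const}$ defines at most a curve.

In particular, $\ip en$ is not of the form $\exp(i\alpha\tau)$ or $\exp(i\alpha t)$ times a continuous function of $Z_0+\tau v$ on the real torus. This excludes a solution of Jacobi's type in theta-functions and exponentials.

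\paragraph{Absence of a second fixed vector.}
Suppose a continuous vector function of $M,n$, nowhere parallel to $M$, were fixed in space on a non-empty invariant open subset of a level $F_2=\ell$. This subset contains a non-resonant torus, and so all nearby tori. On the resonant ones we would have $\Psi\in2\pi\Z$, contrary to Theorem \ref{res}. This proves the suggestion of \cite{BFM}, for all $\ell$.

\section*{Appendix. The periods near a flex}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
We prove Lemma \ref{flex}. Fix $h$ and consider first the flex $(x,y)=(\lambda p,p)$. Below, ``const'' means a non-zero number independent of $f$ and $\ell$.

\subsection*{A1. Leading terms}
By \eqref{p}, $p\times\J p=\kappa p$ with $\kappa^2=-\ip p{\J^2p}=\Delta/d$. Put $c=-\J p/\kappa$, and let $q$ be the isotropic vector with $\ip cq=0$ and $\ip pq=1$. Then
$$
\ip cc=-1,\qquad c\times p=p,\qquad c\times q=-q,\qquad p\times q=-c .
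$$
Write
$$
x=\Lambda p+\xi c+\zeta q,\qquad y=y_+p+uc+y_-q .
$$
Assign the weights
$$
\Lambda,y_+:0,\qquad \xi,u:1,\qquad \zeta,y_-:2,\qquad N:3,\qquad f:-1,\qquad \ell:-2,
$$
and let $\simeq$ mean equality up to terms of higher weight. In leading terms, $\J$ acts as the nilpotent operator $\J_0:p\mapsto-\kappa c$, $c\mapsto\kappa q$, $q\mapsto0$. The operators $\Delta\Q$ and $\B$ act as $\J_0^2$.

The relations $N=y^2=1+d\ip y{\Q y}$ give $y_+\simeq1$ and $y_-\simeq u^2/2$. Then \eqref{K} becomes
\begin{equation}\label{lead}
\begin{gathered}
2\Lambda\zeta-\xi^2=fN,\qquad 2\kappa(\xi+\Lambda u)\simeq-\ell N,\\
\kappa^2(\Lambda^2-\lambda^2)\simeq d\ell\,(\zeta-\xi u+\tfrac12\Lambda u^2)+2d\kappa fu .
\end{gathered}
\end{equation}
At the flex, the Jacobian of the five exact equations with respect to $y_\pm,\Lambda,\xi,\zeta$ is triangular, with non-zero diagonal entries independent of $f,\ell$. So $u,N$ are local coordinates on $S$. The other variables are convergent series in $u,N$, of at least the assigned weights, with coefficients polynomial in $f,\ell$.

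From \eqref{Om} and \eqref{quad},
\begin{equation}\label{der}
\begin{gathered}
u'\simeq-\kappa^2\Lambda,\qquad \Lambda'\simeq d\ell(\xi-\Lambda u)-d\kappa f,\\
N'\simeq-2d\kappa\,(\zeta+\xi u-\tfrac32\Lambda u^2),\qquad N\ip\Omega q\simeq-d\kappa(\xi-\Lambda u).
\end{gathered}
\end{equation}
Introduce
$$
w=\frac{\xi-\Lambda u}{2\kappa^2\lambda\Lambda},\quad \nu=\frac N\Lambda,\quad L=\frac\Lambda\lambda,\quad a=-\frac{d\kappa f}\lambda,\quad b=\Delta\lambda\ell .
$$
The first two relations in \eqref{lead} give
\begin{gather*}
u\simeq-\kappa^2\lambda w-\frac{\ell\nu}{4\kappa},\qquad
\zeta-\xi u+\tfrac12\Lambda u^2=2\kappa^4\lambda^2\Lambda w^2+\tfrac12f\nu,\\
\Lambda'\simeq a\lambda+2b\Lambda w,\qquad N'\simeq a\lambda\nu+2bNw+4d\kappa^5\lambda^2\Lambda w^2 .
\end{gather*}
Consequently,
$$
L^2-2bLw^2-2aw\simeq1,\qquad \nu'\simeq4d\kappa^5\lambda^2w^2,\qquad w'\simeq L-bw^2 .
$$
With $D=1+2aw+b^2w^4$ we have $w'\simeq\sqrt D$ and $L\simeq\sqrt D+bw^2$.

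We next compute $\varpi$ in leading terms. Passing from $y_+,u,y_-$ to $u,N$ contributes a constant factor. Replacing $u,N$ by $w,\nu$ at fixed $\Lambda,\xi$ contributes ${\rm const}\cdot\Lambda$. Eliminating $\zeta,\xi,\Lambda$ in turn by \eqref{lead} divides by $2\Lambda$, by a constant, and by ${\rm const}\cdot(L-bw^2)$. Thus
$$
\varpi\simeq{\rm const}\,\frac{\dd w\wedge\dd\nu}{\sqrt D},\qquad
\eta\simeq{\rm const}\Bigl(\dd\nu-4d\kappa^5\lambda^2\frac{w^2\dd w}{\sqrt D}\Bigr).
$$
After multiplying $\eps$ by a constant, we obtain
$$
\nu\simeq{\rm const}\cdot V,\qquad V=\eps+\int_0^w\frac{w^2\dd w}{\sqrt D}.
$$
Here $\eps$ has weight 3. In particular, $C$ has the exact equation $\eps+z^3=0$, with $z={\rm const}\cdot w+\dots$. All these changes of coordinates have coefficients polynomial in $f,\ell$ and respect the weights. By \eqref{per} and \eqref{der},
\begin{equation}\label{model}
T\simeq{\rm const}\oint\frac{\dd w}{\sqrt{DLV}},\qquad
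\frac\Psi{\sqrt f}\simeq{\rm const}\oint\frac{w\,\dd w}{\sqrt{DLV}} .
\end{equation}
These expressions have weights $-1/2$ and $1/2$.

\subsection*{A2. Expansion of the periods}
Identify the lattice of local cycles with $\Z[\varrho]$, $\varrho=\exp(2\pi i/3)$, so that $z\mapsto\varrho z$ acts as multiplication by $\varrho$. Over the cycle $\chi\in\Z[\varrho]$, the integral of $z^j\dd z/\sqrt{\eps+z^3}$ equals ${\rm const}\cdot\eps^{(2j-1)/6}$ times $\chi$, $\bar\chi$ or $0$, according as $j\equiv0,1,2\pmod 3$. The constants are Beta integrals. Therefore
\begin{equation}\label{exp}
(\alpha T+\beta\Psi)(\chi)=\chi\,\eps^{-1/6}X_\ell(\eps)+\bar\chi\,\eps^{1/6}Y_\ell(\eps),
\end{equation}
where $X_\ell,Y_\ell$ are holomorphic and linear in $\alpha,\beta$.

A term $f^j\ell^k\eps^\sigma$ can occur in $T$ only if $j+2k\le3\sigma+\frac12$, and in $\Psi/\sqrt f$ only if $j+2k\le3\sigma-\frac12$. The terms with equality are those of \eqref{model}. This gives two facts.

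\medskip
(i) {\it If $\alpha\ne0$, then $X_\ell(0)$ is non-zero and independent of $\ell$. If $\alpha=0\neq\beta$, the same holds for $Y_\ell(0)$.}

\medskip
(ii) {\it Let $\ell\ne0$. Except for at most two values of $f$, the coefficients of $\eps$ in $X_\ell-X_{-\ell}$ and in $Y_\ell-Y_{-\ell}$ vanish together only if $\alpha=\beta=0$.}

\medskip
The first is immediate from \eqref{model}. For the second, take the coefficients of $\eps^{5/6}$ and $\eps^{7/6}$ in $T$ and $\Psi/\sqrt f$, and form the $2\times2$ matrix of their odd parts in $\ell$. By the weight bounds, its entries are $\ell$ times polynomials in $f$. Their degrees are at most $1,2$ for $T$ and at most $0,1$ for $\Psi/\sqrt f$. So the determinant is $\ell^2$ times a polynomial of degree at most 2. Its coefficient of $f^2$ is determined by \eqref{model}.

To first order in $b$ we have $D=1+2aw$ and $L^{-1/2}=D^{-1/4}-\frac b2w^2D^{-3/4}$. The parts of the two integrals \eqref{model} that are linear in $b$ are therefore
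$$
-\frac b2\oint w^jD^{-3/4}\frac{\dd V}{\sqrt V}=b\oint\sqrt V\,\dd\bigl(w^jD^{-3/4}\bigr),\qquad j=0,1 .
$$
Here
$$
\dd\bigl(D^{-3/4}\bigr)=-\tfrac32a\bigl(1-\tfrac72aw+\dots\bigr)\dd w,\qquad
\dd\bigl(wD^{-3/4}\bigr)=(1-3aw+\dots)\,\dd w .
$$
In $\oint\sqrt V(g_0+g_1w+\dots)\dd w$, the coefficients of $\eps^{5/6}$ and $\eps^{7/6}$ depend on $(g_0,g_1)$ through a triangular matrix with non-zero constant diagonal. This is seen by passing to the variable $z$. Since $7/2\ne3$, the leading term of the determinant is ${\rm const}\cdot a^2b^2$. This proves (ii).

The determinant is continuous in $h,f$. So the exceptional values form a closed nowhere dense set.

\subsection*{A3. Several flexes}
Let $\ell\ne0$. The four flexes of $\bar S$ are obtained from $(\lambda p,p)$ by the maps $1,\varsigma,\jmath,\jmath\varsigma$. The map $\varsigma$ changes the sign of $\ell$ and preserves $\eps$ and both differentials in \eqref{per}. The map $\jmath$ changes the signs of $\eps$ and of both differentials. We take $(-\eps)^{1/6}=i\eps^{1/6}$. By \eqref{exp}, the sum in Lemma \ref{flex} has
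\begin{align*}
X&=\chi_1X_\ell(\eps)+\chi_2X_{-\ell}(\eps)+\chi_3X_\ell(-\eps)+\chi_4X_{-\ell}(-\eps),\\
Y&=\bar\chi_1Y_\ell(\eps)+\bar\chi_2Y_{-\ell}(\eps)+\bar\chi_3Y_\ell(-\eps)+\bar\chi_4Y_{-\ell}(-\eps).
\end{align*}
Here $\chi_1,\chi_2\in\Z[\varrho]$ and $\chi_3,\chi_4\in i\Z[\varrho]$ represent the cycles $\delta_j$. Note that $\Z[\varrho]\cap i\Z[\varrho]=\{0\}$.

Suppose $X=Y=0$. By (i), $\chi_1+\chi_2+\chi_3+\chi_4=0$. Hence $\chi_2=-\chi_1$ and $\chi_4=-\chi_3$. The coefficients of $\eps$ and (ii) then give $\chi_1=\chi_3$. So all $\chi_j$ vanish, contrary to the hypothesis.

If $\ell=0$, then $\varsigma\in G$ and only $\chi_1,\chi_3$ occur. In this case (i) alone gives $\chi_1=\chi_3=0$. The lemma is proved. \qed

\end{document}
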